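\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Mh}{\mathcal{M}}
\newcommand{\Qh}{\mathcal{Q}}
\newcommand{\Eh}{\mathcal{E}}
\newcommand{\Xh}{\mathcal{X}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Algebraic values of cohomology operations]{Algebraic and non-algebraic values of cohomology operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all operations from singular cohomology to mod $p$ cohomology, in any number of variables, whose values on smooth projective complex varieties are always classes of algebraic cycles. For one variable with finite coefficients, they are the operations which lift to Brown-Peterson cohomology. For variables with integral coefficients, they are the constants. In particular, the square of an integral class of degree three need not be algebraic, although it is torsion and lifts to complex cobordism.
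\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. If $X$ is a smooth complex variety, we call a class in $H^{2c}(X;\F_p)$ or $H^{2c}(X;\Z)$ \emph{algebraic} if it comes from the Chow group $CH^c(X)$. Some classes are algebraic merely because of the way they are built from other cohomology classes. The first example is the Bockstein of a class in $H^1(X;\F_p)$, which is the Chern class of a torsion line bundle. In contrast, Atiyah and Hirzebruch \cite{ah} disproved the integral Hodge conjecture by showing that the Bockstein of a class of degree three need not be algebraic. Let $Q_0,Q_1,\ldots$ be the Milnor operations. The examples of Quick \cite{quick} show more generally that $Q_n\cdots Q_0(u)$ need not be algebraic if $u$ has degree $n+3$. On the other hand, it follows from the norm residue theorem that $n$ Milnor operations always take a class of degree $n$ to an algebraic class. This way of producing cycles has been used for classifying spaces, for instance by Yagita \cite{yagita} and Gu \cite{gu}.

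In this paper we answer the general question behind these examples: which cohomology operations take only algebraic values? Let
\begin{equation}\label{K}
K=K(A_1,n_1)\times\cdots\times K(A_k,n_k),\qquad n_i\ge 1,
\end{equation}
be a product of Eilenberg-MacLane spaces, where each $A_i$ is $\Z$ or $\Z/p^h$ for some $h\ge1$. Since torsion prime to $p$ is invisible in mod $p$ cohomology, this covers all finitely generated coefficient groups. For a space $S$ we put
\[
K(S)=\prod_i H^{n_i}(S;A_i).
\]
A class $\theta\in H^{2c}(K;\F_p)$ is the same as a natural operation $K(S)\to H^{2c}(S;\F_p)$. We say that $\theta$ is an \emph{algebraic operation} if $\theta(u)$ is algebraic for every smooth projective complex variety $X$ and every $u\in K(X)$.

Topology suggests an answer. Totaro \cite{totaro} showed that algebraic classes lift to complex cobordism. For the classifying space of an algebraic group with cobordism concentrated in even degrees, his conjecture in \cite{totaro2} predicts the converse. The Brown-Peterson cohomology of Eilenberg-MacLane spaces was computed by Ravenel, Wilson and Yagita \cite{rwy}, and Tamanoi \cite{tamanoi} determined its image in mod $p$ cohomology. For $K(\Z/p^h,n)$ this image is the algebra generated by the classes
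\begin{equation}\label{genfin}
Q_{s_1}\cdots Q_{s_{n-1}}\delta\iota,\qquad 0<s_1<\cdots<s_{n-1},
\end{equation}
where $\iota$ is the fundamental class and $\delta$ is the integral Bockstein. Here and below we suppress reduction modulo $p$ from the notation. For $K(\Z,n)$ with $n\ge3$ the image is the polynomial algebra on the classes
\begin{equation}\label{genint}
Q_{s_1}\cdots Q_{s_{n-2}}\iota,\qquad 0<s_1<\cdots<s_{n-2}.
\end{equation}
These are reductions of torsion classes, so Hodge theory does not prevent their values from being algebraic either. The simplest of them is the square of an integral class of degree three. Our question is thus the analogue for Eilenberg-MacLane spaces of the surjectivity in Totaro's conjecture. We do not know a place where it is stated in this generality, and we know of no earlier answer even for this square.

Let $\Qh(K)\subset H^*(K;\F_p)$ be the subalgebra generated by the classes \eqref{genfin} of those factors of $K$ for which $A_i$ is finite.

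\begin{theorem*}
For every prime $p$ and every $K$ as in \eqref{K}, a class $\theta\in H^{2c}(K;\F_p)$ is an algebraic operation if and only if it belongs to $\Qh(K)$.
\end{theorem*}

So the topological prediction is exactly right for $K(\Z/p^h,n)$, whereas for $K(\Z,n)$ no nonzero operation of positive degree is algebraic. In particular, the square of a class in $H^3(X;\Z)$ can violate the integral Hodge conjecture.

The main work lies in the ``only if'' part. In Section \ref{obs} we let a finite group act on a power of an elliptic curve by translations and form the associated bundle over a Godeaux-Serre variety. By degenerating the elliptic curve we show that, for certain central extensions of groups by lattices, the values of an algebraic operation are inflated from the quotient. The idea of degenerating an elliptic factor goes back to Gabber and was applied to the integral Hodge conjecture by Benoist and Ottem \cite{bo}; see also \cite{ct}. In Section \ref{elem} we apply the obstruction to an HNN extension of an elementary abelian $p$-group $V$, of the type used by Leary and Stancu \cite{ls} to realize fusion systems. We find that the value of an algebraic operation on $u\in K(BV)$ depends only on the pullbacks of $u$ to tori. A Hopf algebra argument then expresses the operation through the Milnor operations. In Section \ref{alg} we prove the theorem, and we determine what remains true for integral classes which are rationally of coniveau at least one.

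\section{Obstructions and inflations}\label{obs}

For a discrete group $\Gamma$ we write $H^*(\Gamma;-)$ and $K(\Gamma)$ for the values on $B\Gamma$. All coefficients carry the trivial action. A \emph{lattice} is a free abelian group of finite rank. We use the Godeaux-Serre construction in the following form \cite[Proposition 6.6]{ah}: for every finite group $G$ and every $d$, there is a smooth projective variety $B$ with a $d$-connected map $B\to BG\times\CP^\infty$.

Let $V$ be an elementary abelian $p$-group of rank $m$. Choose a basis $x_1,\ldots,x_m$ of $H^1(V;\F_p)$ and put $y_i=Q_0x_i$, so that $y_i=x_i^2$ if $p=2$. Then $H^*(V;\F_p)$ is a free module over the polynomial ring
\[
S(V)=\F_p[y_1,\ldots,y_m],
\]
and the square-free monomials in the $x_i$ form a basis. The operation $Q_s$ is a graded derivation with
\begin{equation}\label{Qaction}
Q_s(x_i)=y_i^{p^s},\qquad Q_s(y_i)=0;
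\end{equation}
see for example \cite[\S3]{quick}. Our first obstruction is the one of Atiyah and Hirzebruch.

\begin{lemma}\label{ahlemma}
If $\theta$ is an algebraic operation and $u\in K(V)$, then $\theta(u)\in S(V)$.
\end{lemma}

\begin{proof}
Algebraic classes lift to complex cobordism \cite[Theorem 3.1]{totaro}. They are therefore killed by all $Q_s$, because $H^*(MU;\F_p)$ vanishes in odd degrees. Pulling back to a Godeaux-Serre variety for $V$ with $d$ large, we get $Q_s\theta(u)=0$ for $0\le s<m$.

By \eqref{Qaction} we have $Q_s=\sum_i y_i^{p^s}\partial_i$, where $\partial_i$ is the $S(V)$-linear graded derivation with $\partial_ix_i=1$ and $\partial_ix_j=0$ for $j\neq i$. The determinant of the matrix $(y_i^{p^s})_{1\le i\le m,\,0\le s<m}$ is nonzero in the domain $S(V)$. Hence $\partial_i\theta(u)=0$ for all $i$, which means that $\theta(u)\in S(V)$.
\end{proof}

The second obstruction concerns infinite groups.

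\begin{prop}\label{degen}
Let $\Gamma$ be a group, let $\Lambda\subset\Gamma$ be a central lattice of finite index, and put $G=\Gamma/\Lambda$. For every $c$ there are a smooth projective variety $X$ and a continuous map $f\colon X\to B\Gamma$ with the following property: if $\xi\in H^{2c}(\Gamma;\F_p)$ and $f^*\xi$ is algebraic, then $\xi$ is inflated from $G$.
\end{prop}

\begin{proof}
Identify $\Lambda$ with $\Z^r$ and put $T=(\Lambda\otimes\R)/\Lambda=(S^1)^r$. The transfer $\Gamma\to\Lambda$, divided by $|G|$, is a homomorphism $\Gamma\to\Lambda\otimes\R$ which restricts to the inclusion on $\Lambda$. It induces a homomorphism $G\to\mu_N^r\subset T$, where $N\ge5$ is a multiple of $|G|$. We let $G$ act on $T$ by the corresponding translations. Since $\Gamma$ acts freely and properly on $(\Lambda\otimes\R)\times EG$, we have $B\Gamma=(T\times EG)/G$.

Choose a smooth projective variety $B$ with a $(2c+1)$-connected map to $BG\times\CP^\infty$, and let $Y\to B$ be the associated $G$-covering. The torus bundle
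\[
R=(T\times Y)/G\longrightarrow B
\]
is the pullback of $B\Gamma\times\CP^\infty\to BG\times\CP^\infty$. So the map $R\to B\Gamma\times\CP^\infty$ is $(2c+1)$-connected as well.

Let $C$ be the union of the modular curve $Y_1(N)$ and the cusp $\infty$, and let $\Eh\to C$ be the smooth locus of the Weierstrass model of the universal elliptic curve. This is a smooth group scheme containing $\mu_N$. The cusp is the centre of a disc $D$ with coordinate $q$ over which there is the Tate uniformization $\C^*\times D\to\Eh|_D$, compatible with $\mu_N$; see \cite[Chapter VII]{dr}. The fibre $E_q$ is $\C^*/q^{\Z}$ for $q\ne0$, and $E_0=\C^*$. The group $G$ acts by translations on the fibre power $\Eh^r$, and
\[
\Xh=(\Eh^r\times Y)/G\longrightarrow C
\]
is a smooth quasi-projective family. Its fibres $X_q$ are projective for $q\neq0$. The inclusion $S^1\subset\C^*$ gives a continuous map $R\times D\to\Xh$ over $D$.

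All the algebraic data are defined over a countable algebraically closed field $k_0\subset\C$. Choose a point $q\in D$ which is not a $k_0$-point of $C$, and put $X=X_q$. There is a continuous homomorphism $\C^*=S^1\times\R_{>0}\to S^1$ which is the identity on $S^1$ and kills $q$. It induces a retraction $X\to R$. Let $f$ be the composition $X\to R\to B\Gamma$.

Suppose that $f^*\xi$ is the class of a cycle $Z$. The point $q$ embeds $k_0(C)$ in $\C$. Cycle classes do not change under an extension of algebraically closed fields, so we may assume that $Z$ is defined over a finite extension of $k_0(C)$. Taking the closure of $Z$, we obtain a finite map $C'\to C$ from a smooth curve, a point $q'$ over $q$, and a cycle $\bar Z$ on the smooth variety $\Xh\times_CC'$ whose class restricts to $f^*\xi$ on the fibre over $q'$.

Let $D'$ be the connected component of the preimage of $D$ which contains $q'$. It maps onto $D$, so it contains a point $0'$ over $0$. As $D'$ is connected, the class $[\bar Z]$ has the same restriction to $R\times\{q'\}$ and to $R\times\{0'\}$. Hence $\xi|_R$ is the restriction of an algebraic class on
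\[
X_0=((\C^*)^r\times Y)/G.
\]
The variety $X_0$ is open in the total space of a sum of line bundles on $B$. So $CH^c(B)\to CH^c(X_0)$ is surjective, and $\xi|_R$ is pulled back from $B$. By the connectivity of the two maps above, $\xi\times1\in H^{2c}(B\Gamma\times\CP^\infty;\F_p)$ is pulled back from $BG\times\CP^\infty$. Restriction to a point of $\CP^\infty$ finishes the proof.
\end{proof}

We need this obstruction for a larger class of groups. Let $\Delta$ be a finitely generated virtually free group, let $\Delta\to A$ be a homomorphism to a finite abelian group, and let $\tilde A\to A$ be a surjection from a lattice, with kernel $L$. The fibre product is a central extension
\begin{equation}\label{pi}
1\longrightarrow L\longrightarrow\pi=\Delta\times_A\tilde A\longrightarrow\Delta\longrightarrow1.
\end{equation}

\begin{lemma}\label{approx}
For every $u\in K(\pi)$ there is a quotient $\Gamma$ of $\pi$ such that $u$ is inflated from $\Gamma$ and the image of $L$ lies in a central lattice $\Lambda\subset\Gamma$ of finite index.
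\end{lemma}

\begin{proof}
Let $M$ be the lattice $(\Delta^{\mathrm{ab}}/\mathrm{torsion})\times\tilde A$. For a finite quotient $G$ of $\Delta$, let $\Gamma_G$ be the image of $\pi$ in $G\times M$. Then $\Gamma_G\cap M$ is a central lattice of finite index in $\Gamma_G$ which contains the image of $L$. The $\Gamma_G$ form a cofiltered system. It therefore suffices to show that
\begin{equation}\label{colim}
\colim_G H^*(\Gamma_G;F)\longrightarrow H^*(\pi;F)
\end{equation}
is surjective for every cyclic group $F$.

Suppose first that $F$ is finite. Recall that a group is \emph{good} if it has the same cohomology as its profinite completion for all finite coefficient modules. Iterated extensions of finite groups and finitely generated free groups are good \cite[I, \S2.6, Exercises]{serregc}. This applies to $\pi$ and to each $\Gamma_G$. So the cohomology of each of these groups with coefficients in $F$ is the colimit of the cohomology of its finite quotients. A subgroup of finite index in $\pi$ has finite index in $\Delta\times\tilde A$. It thus contains $\Delta'\times 0$ for some normal subgroup $\Delta'\subset\Delta$ of finite index, and hence it contains the kernel of $\pi\to\Gamma_{\Delta/\Delta'}$. Consequently every finite quotient of $\pi$ is a quotient of some $\Gamma_G$, and \eqref{colim} is an isomorphism.

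Now let $F=\Z$, and let $\mathcal{C}$ be the cone of the map of standard cochain complexes which induces \eqref{colim}. Both complexes are torsion-free, and we have just seen that the map is a quasi-isomorphism modulo every positive integer. So $H^*(\mathcal{C})$ is uniquely divisible. The cokernel of \eqref{colim} embeds in $H^*(\mathcal{C})$ and is therefore torsion-free.

It remains to see that this cokernel is torsion. The subgroup $\pi\subset\Delta\times\tilde A$ is normal with quotient $A$. The central subgroup $\tilde A$ maps onto this quotient, so $A$ acts trivially on $H^*(\pi;\Q)$. Hence
\[
H^*(\pi;\Q)=H^*(\Delta;\Q)\otimes H^*(\tilde A;\Q).
\]
As $\Delta$ is virtually free, $H^i(\Delta;\Q)=0$ for $i\ge2$. It follows that $H^*(M;\Q)\to H^*(\pi;\Q)$ is surjective. Since $\pi$ has finitely generated homology in each degree and $\pi\to M$ factors through every $\Gamma_G$, the cokernel of \eqref{colim} is torsion.
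\end{proof}

\begin{prop}\label{inflated}
Let $\theta$ be an algebraic operation and let $\pi$ be as in \eqref{pi}. Then $\theta(u)$ is inflated from $\Delta$ for every $u\in K(\pi)$.
\end{prop}

\begin{proof}
By Lemma \ref{approx}, $u$ is inflated from some $\bar u\in K(\Gamma)$. Let $f\colon X\to B\Gamma$ be as in Proposition \ref{degen}. The class $f^*\theta(\bar u)=\theta(f^*\bar u)$ is algebraic, so $\theta(\bar u)$ is inflated from $\Gamma/\Lambda$. The map $\pi\to\Gamma/\Lambda$ kills $L$ and hence factors through $\Delta$.
\end{proof}

\section{Operations on elementary abelian $p$-groups}\label{elem}

Throughout this section, $V$ and $W$ denote elementary abelian $p$-groups.

\subsection{Negligible classes}

We call an element of $K(V)$ \emph{negligible} if its pullback along every homomorphism from a lattice to $V$ is zero. Every integral class of positive degree is negligible, since it is torsion and the integral cohomology of a lattice is torsion-free. In $H^*(V;\F_p)$ the negligible classes form the ideal $(y_1,\ldots,y_m)$. Indeed, the $y_i$ are reductions of integral classes, while the square-free monomials in the $x_i$ stay linearly independent on $\Z^m$.

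The next proposition is the central step of the proof.

\begin{prop}\label{invariance}
Let $\theta$ be an algebraic operation, and let $u,u'\in K(V)$ with $u'$ negligible. Then $\theta(u+u')=\theta(u)$.
\end{prop}

\begin{proof}
Let $d$ be the degree of $\theta$ and put $A=V^{d+1}$. For $J\subset\{0,\ldots,d\}$, let $e_J\colon V\to A$ be the homomorphism whose $j$th component is the identity for $j\in J$ and zero otherwise. Define $a_J,b_J\colon V\to V\times A$ by
\[
a_J(v)=(v,e_Jv),\qquad b_J(v)=(0,e_Jv).
\]
If $J\ne\emptyset$, then $e_J$, $a_J$ and $b_J$ are injective. We can thus form the multiple HNN extension
\[
\Delta=\bigl\langle\, V\times A,\ t_J\ (J\neq\emptyset)\ \bigm|\ t_J\,a_J(v)\,t_J^{-1}=b_J(v)\ \ (v\in V)\,\bigr\rangle .
\]
It is the fundamental group of a finite graph of finite groups, so it is virtually free \cite[II, \S2.6]{trees}. The projection $V\times A\to A$ extends to a homomorphism $\Delta\to A$ which kills the $t_J$. Choose a surjection $\tilde A\to A$ from a lattice and put $\pi=\Delta\times_A\tilde A$.

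We first extend $u'$ to $\pi$. The action of $\pi$ on the Bass-Serre tree of $\Delta$ shows that $\pi$ is a multiple HNN extension of $V\times\tilde A$. Its edge groups are
\[
\tilde V_J=\{(v,z)\in V\times\tilde A \mid z\text{ maps to }e_Jv\},\qquad J\neq\emptyset,
\]
with the two embeddings $\tilde a_J(v,z)=(v,z)$ and $\tilde b_J(v,z)=(0,z)$. Since $e_J$ is injective, $\tilde V_J$ embeds in $\tilde A$ and is a lattice. The Mayer-Vietoris sequence of the graph of groups contains the exact sequence
\[
K(\pi)\longrightarrow K(V\times\tilde A)\xrightarrow{\ (\tilde a_J^*-\tilde b_J^*)\ }\bigoplus_{J\ne\emptyset}K(\tilde V_J).
\]
The class $\pr_V^*u'$ is killed by $\tilde a_J^*$ because $u'$ is negligible. It is killed by $\tilde b_J^*$ because $\pr_V\circ\tilde b_J=0$. So it is the restriction of a class $\tilde u\in K(\pi)$.

The group $\pi\times V=(\Delta\times V)\times_A\tilde A$ is again of the form \eqref{pi}. By Proposition \ref{inflated}, the class $\theta(\pr_1^*\tilde u+\pr_2^*u)$ on $\pi\times V$ is inflated from a class $\Theta\in H^d(\Delta\times V;\F_p)$. For every $J\subset\{0,\ldots,d\}$, including the empty set, put
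\[
\Phi(J)=(a_J\times\id)^*\Theta-(b_J\times\id)^*\Theta\ \in H^d(V\times V;\F_p).
\]
If $J\ne\emptyset$, then $a_J$ and $b_J$ are conjugate in $\Delta$, and so $\Phi(J)=0$.

By the K\"unneth formula, the restriction of $\Theta$ to $V\times V^{d+1}\times V$ is a sum of cross products of homogeneous classes of total degree $d$. Each cross product has degree zero in at least one of the $d+1$ middle factors, say the $j$th. Its contribution to $\Phi(J)$ does not depend on whether $j$ belongs to $J$. Therefore
\[
\sum_{J\subset\{0,\ldots,d\}}(-1)^{|J|}\,\Phi(J)=0,
\]
and we conclude that $\Phi(\emptyset)=0$.

Finally, $a_\emptyset$ and $b_\emptyset$ lift to the homomorphisms $v\mapsto(v,0)$ and $v\mapsto(0,0)$ from $V$ to $V\times\tilde A\subset\pi$. Along these, $\tilde u$ pulls back to $u'$ and to $0$. Hence
\[
0=\Phi(\emptyset)=\theta(\pr_1^*u'+\pr_2^*u)-\theta(\pr_2^*u).
\]
Restricting to the diagonal of $V\times V$ gives the assertion.
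\end{proof}

\subsection{Invariant operations}

We now identify the operations which satisfy the conclusions of Lemma \ref{ahlemma} and Proposition \ref{invariance}. We use the computation of the mod $p$ cohomology of Eilenberg-MacLane spaces by Cartan \cite{cartan} and Serre \cite{serre53} through the following three consequences.
\begin{enumerate}
\item[(C1)] The Hopf algebra $H^*(K(\Z/p,n);\F_p)$ is primitively generated. Its primitive elements are the classes $\phi(\iota)$ with $\phi$ in the Steenrod algebra.
\item[(C2)] For $n\ge2$, the Bockstein $\delta\colon K(\Z/p,n-1)\to K(\Z,n)$ is injective on mod $p$ cohomology.
\item[(C3)] For $h\ge2$, the algebra $H^*(K(\Z/p^h,n);\F_p)$ is the tensor product of two subalgebras. The first is generated by the Steenrod operations on $\iota$ and restricts isomorphically to $H^*(K(\Z,n);\F_p)$. The second is the isomorphic image of $H^*(K(\Z,n+1);\F_p)$ under $\delta^*$.
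\end{enumerate}
The following lemma is well known.

\begin{lemma}\label{detect}
Suppose that each factor of $K$ is $K(\Z/p,n)$ with $n\ge1$ or $K(\Z,n)$ with $n\ge2$. For every $d$ there are $V$ and $u\in K(V)$ such that the map $H^*(K;\F_p)\to H^*(V;\F_p)$, $\theta\mapsto\theta(u)$, is injective in degrees at most $d$.
\end{lemma}

\begin{proof}
By the K\"unneth formula and (C2), we may assume that $K=K(\Z/p,n)$. Finitely many pairs $(V_j,u_j)$ are all restrictions of the single pair $(\prod V_j,\sum\pr_j^*u_j)$. So it suffices to show that each nonzero homogeneous $\theta$ is nonzero on some pair.

Let $\theta$ be a counterexample of least degree, and choose a pair $(V,u)$ which detects all classes of smaller degree. The vanishing of $\theta(u)$ and of $\theta(\pr_1^*u+\pr_2^*u)$ shows that the reduced coproduct of $\theta$ is zero. By (C1), we have $\theta=\phi(\iota)$ for a Steenrod operation $\phi$.

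For $p=2$, such a class is nonzero on $x_1\cdots x_n$ by \cite{serre53}. For $p$ odd, it is a linear combination of the Milnor basis elements $Q^EP^R\iota$ with $|E|+2|R|\le n$, where $|\cdot|$ is the sum of the entries \cite{kraines}. Evaluate these on
\[
x_1\cdots x_{n-2b}\,y_{n-2b+1}\cdots y_{n-b}.
\]
Those with $|E|\le n-2b$ and $|R|\le b$ give nonzero classes which have no monomials in common, and the others give zero. Letting $b$ vary, we find that all coefficients of $\theta$ vanish. In both cases we have a contradiction.
\end{proof}

\begin{prop}\label{hopf}
Suppose that $A_i=\Z/p$ for all $i$. Let $\theta\in H^*(K;\F_p)$ be a homogeneous class such that, for every $V$ and every $u\in K(V)$,
\begin{enumerate}
\item[(a)] $\theta(u)\in S(V)$, and
\item[(b)] $\theta(u+u')=\theta(u)$ for all negligible $u'\in K(V)$.
\end{enumerate}
Then $\theta\in\Qh(K)$.
\end{prop}

\begin{proof}
Put $H=H^*(K;\F_p)$. The classes satisfying (a) and (b) span a graded subalgebra $H'\subset H$. We claim that it is a Hopf subalgebra. Write the coproduct of $\theta\in H'$ as $\sum_j\theta_j'\otimes\theta_j''$ with homogeneous terms and linearly independent $\theta_j''$. By Lemma \ref{detect} there is a $w\in K(W)$ such that the $\theta_j''(w)$ are linearly independent. For $u\in K(V)$ we have
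\[
\theta(\pr_1^*u+\pr_2^*w)=\sum_j\theta_j'(u)\times\theta_j''(w)
\]
on $V\times W$. The left-hand side lies in $S(V)\otimes S(W)$, and it does not change if we add a negligible class to $u$. So each $\theta_j'$ lies in $H'$. The coproduct thus maps $H'$ to $H'\otimes H$. By cocommutativity it also maps $H'$ to $H\otimes H'$, and hence to $H'\otimes H'$.

A connected Hopf algebra of finite type over $\F_p$ is primitively generated if and only if its dual is graded commutative and all $p$th powers of elements of positive degree in the dual vanish \cite[Proposition 4.20]{mm}. This condition passes to Hopf subalgebras. By (C1), it follows that $H'$ is generated by its primitive elements. We may therefore assume that $\theta$ is primitive, that is, an additive operation. It is then the sum of its restrictions to the factors of $K$, and these satisfy (a) and (b). So we may also assume that $K=K(\Z/p,n)$.

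By (a), $\theta(x_1\cdots x_n)$ is a polynomial $P(y_1,\ldots,y_n)$. By naturality,
\[
\theta(z_1\cdots z_n)=P(Q_0z_1,\ldots,Q_0z_n)\qquad\text{for all }z_1,\ldots,z_n\in H^1(V;\F_p).
\]
As $\theta$ is additive, $P$ is additive in each variable. It is thus a linear combination of monomials $y_1^{p^{s_1}}\cdots y_n^{p^{s_n}}$. If two of the $z_i$ coincide, then $z_1\cdots z_n$ is negligible. So by (b), $P$ vanishes when two variables are set equal. Together with additivity, this shows that $P$ is antisymmetric and that no monomial with $s_i=s_j$ for some $i\neq j$ occurs. Hence $P$ is a linear combination of the determinants
\[
D_s=\det\bigl(y_i^{p^{s_j}}\bigr)_{1\le i,j\le n},\qquad s=(0\le s_1<\cdots<s_n).
\]

For each such $s$, consider the additive operation
\[
\theta_s=\bigl(Q_{s_2-s_1}\cdots Q_{s_n-s_1}Q_0\iota\bigr)^{p^{s_1}}\in\Qh(K).
\]
By \eqref{Qaction}, we have $\theta_s(x_1\cdots x_n)=\pm D_s$. A negligible class of degree $n$ is an $S(V)$-linear combination of products of fewer than $n$ of the $x_i$. It is therefore killed by any composite of $n$ Milnor operations, and hence by $\theta_s$. After subtracting a linear combination of the $\theta_s$ from $\theta$, we obtain an additive operation which vanishes on all negligible classes and on all products $z_1\cdots z_n$. These classes span $H^n(V;\F_p)$ for every $V$. By Lemma \ref{detect}, the difference is zero.
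\end{proof}

\section{Algebraic operations}\label{alg}

We recall why the operations in $\Qh(K)$ are algebraic. This argument is not new; compare \cite{yagita} and \cite{gu}. Let $X$ be a smooth complex variety. By the norm residue theorem of Rost and Voevodsky in its Beilinson-Lichtenbaum form \cite{voe11}, the realization map
\[
H_{\Mh}^{n,n}(X;\Z/p^h)\longrightarrow H^n(X;\Z/p^h)
\]
from motivic cohomology is an isomorphism. Mod $p$ motivic cohomology carries Milnor operations $Q_s$ of bidegree $(2p^s-1,p^s-1)$, which realize to the topological ones \cite{voe03,voe10}. Moreover, $H_{\Mh}^{2c,c}(X;\F_p)=CH^c(X)/p$, and in this bidegree realization is the cycle map.

\begin{lemma}\label{positive}
Every homogeneous element of $\Qh(K)$ is an algebraic operation.
\end{lemma}

\begin{proof}
Algebraic classes form a ring, so it suffices to treat the generators \eqref{genfin}. Lift $u\in H^n(X;\Z/p^h)$ to motivic cohomology in bidegree $(n,n)$. Then $\delta u$ lifts to bidegree $(n+1,n)$, and $Q_{s_1}\cdots Q_{s_{n-1}}\delta u$ lifts to bidegree $(2c,c)$ with $c=1+\sum_jp^{s_j}$.
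\end{proof}

We now prove the main result, together with the statement that one variety suffices in any bounded range of degrees.

\begin{theorem}\label{main}
Let $K$ be as in \eqref{K}. A class $\theta\in H^{2c}(K;\F_p)$ is an algebraic operation if and only if $\theta\in\Qh(K)$. Moreover, for every $d$ there are a smooth projective variety $X$ and an element $u\in K(X)$ such that $\theta(u)$ is non-algebraic for all $\theta\in H^{2c}(K;\F_p)\smallsetminus\Qh(K)$ with $2c\le d$.
\end{theorem}

\begin{proof}
One implication is Lemma \ref{positive}. Conversely, let $\theta$ be an algebraic operation.

Assume first that each $A_i$ is $\Z/p$ or $\Z$. Write
\[
K=K_1\times K_2\times K(\Z,1)^l,
\]
where the factors of $K_1$ have coefficients $\Z/p$, and those of $K_2$ are of the form $K(\Z,n)$ with $n\ge2$. By Lemma \ref{detect}, choose $u_1\in K_1(V_1)$ and $u_2\in K_2(V_2)$ which detect all classes of degree at most $2c$. Let $t$ be the tuple of coordinate classes on $\Z^l$. Then $(u_1,u_2,t)\in K(V_1\times V_2\times\Z^l)$ detects $H^{2c}(K;\F_p)$.

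Apply Proposition \ref{inflated} with $\Delta=V_1\times V_2$, $A=0$ and $\tilde A=\Z^l$. It shows that $\theta(u_1,u_2,t)$ is inflated from $V_1\times V_2$, so that it equals $\theta(u_1,u_2,0)$. The components of $u_2$ are integral classes and hence negligible. By Proposition \ref{invariance} we obtain
\[
\theta(u_1,u_2,t)=\theta(u_1,u_2,0)=\theta(u_1,0,0).
\]
Thus $\theta$ is the pullback of its restriction $\theta_1$ to $K_1$. The operation $\theta_1$ is algebraic. By Lemma \ref{ahlemma} and Proposition \ref{invariance} it satisfies the hypotheses of Proposition \ref{hopf}. So $\theta_1\in\Qh(K_1)$, and $\theta\in\Qh(K)$.

For general $K$, let $K'$ be obtained by replacing each factor $K(\Z/p^h,n)$ with $h\ge2$ by $K(\Z,n)\times K(\Z/p,n)$. Define $g\colon K'\to K$ on such a factor as the sum of the maps induced by the reduction $\Z\to\Z/p^h$ and by the inclusion $\Z/p\to\Z/p^h$, $1\mapsto p^{h-1}$. Modulo $p$, the class $g^*\iota$ is the fundamental class of $K(\Z,n)$, and $g^*\delta\iota$ is the Bockstein of the fundamental class of $K(\Z/p,n)$. By (C2) and (C3), $g^*$ is injective on mod $p$ cohomology. It also maps $\Qh(K)$ onto $\Qh(K')$. Since $g^*\theta$ is an algebraic operation, it lies in $\Qh(K')$ by the first case. Hence $\theta\in\Qh(K)$.

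For the last assertion, note that there are only finitely many classes $\theta$ to consider. For each of them choose a connected smooth projective variety $X_\theta$ and $u_\theta\in K(X_\theta)$ such that $\theta(u_\theta)$ is not algebraic. Put $X=\prod X_\theta$ and $u=\sum\pr_\theta^*u_\theta$. Then $\theta(u)$ restricts to $\theta(u_\theta)$ on a slice $X_\theta\subset X$, so it is not algebraic.
\end{proof}

\begin{cor}\label{squares}
For every odd $n\ge3$ and every $k\ge1$, there are a smooth projective complex variety $X$ and a class $\tau\in H^n(X;\Z)$ such that none of the $2$-torsion classes $\tau^2,\tau^4,\ldots,\tau^{2k}$ is algebraic, even modulo $2$.
\end{cor}

\begin{proof}
All powers of $\iota$ are nonzero in $H^*(K(\Z,n);\F_2)$ by \cite{serre53}, whereas $\Qh(K(\Z,n))$ consists of the constants.
\end{proof}

The answer for $K(\Z,n)$ changes if we restrict the classes to which the operation is applied. We say that $\tau\in H^n(X;\Z)$ has \emph{rational coniveau at least one} if a nonzero multiple of $\tau$ vanishes on a dense Zariski open subset of $X$.

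\begin{cor}\label{coniveau}
For $n\ge3$ and $\theta\in H^{2c}(K(\Z,n);\F_p)$, the following are equivalent.
\begin{enumerate}
\item $\theta$ is a polynomial in the classes \eqref{genint}.
\item On every smooth projective variety, $\theta(\tau)$ is algebraic for all classes $\tau$ of rational coniveau at least one.
\item On every smooth projective variety, $\theta(\tau)$ is algebraic for all torsion classes $\tau$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\mathcal{H}^n(-)$ denote the Zariski sheaves on $X$ associated with singular cohomology. The sheaf $\mathcal{H}^n(\Z)$ is torsion-free \cite[Th\'eor\`eme 3.1]{ctv}. So a class $\tau$ as in (2) vanishes itself on a dense open subset. Its reduction then maps to zero in $H^0(X,\mathcal{H}^n(\F_p))$, since this group injects into the generic stalk \cite{blochogus}. The Beilinson-Lichtenbaum theorem gives an exact sequence
\[
H_{\Mh}^{n,n-1}(X;\F_p)\longrightarrow H^n(X;\F_p)\longrightarrow H^0(X,\mathcal{H}^n(\F_p)).
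\]
Hence the reduction of $\tau$ lifts to bidegree $(n,n-1)$, and $Q_{s_1}\cdots Q_{s_{n-2}}\tau$ lifts to bidegree $(2e,e)$ with $e=1+\sum_jp^{s_j}$. So (1) implies (2), and clearly (2) implies (3).

If (3) holds, then $\delta^*\theta$ is an algebraic operation on $K(\Z/p,n-1)$. By Theorem \ref{main}, it is a polynomial in the pullbacks of the classes \eqref{genint}. Now (1) follows from (C2).
\end{proof}

\begin{remark}
For $\tau\in H^3(X;\Z)$, the reduction of $\tau^2$ modulo $2$ is $Q_1\tau$. The group $H^6(K(\Z,3);\Z)=\Z/2$ is generated by $\iota^2$. So by Tamanoi's theorem $\tau^2$ lifts to $2$-local complex cobordism and, being $2$-torsion, to $MU^6(X)$. For $n=3$ the classes of Corollary \ref{squares} therefore escape the obstruction of \cite{ah} and \cite{totaro}. Non-algebraic torsion classes with this property were first constructed by Soul\'e and Voisin \cite{sv}. A further feature of the present examples is that $\tau^2=d_3\tau$ in the Atiyah-Hirzebruch spectral sequence for complex $K$-theory. Thus even a boundary in this spectral sequence need not be algebraic.
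\end{remark}

\begin{remark}
If the rational Hodge conjecture holds, then every integral Hodge class $\tau$ of positive degree has rational coniveau at least one. By Corollary \ref{coniveau}, the conjecture thus predicts, for example, that $Q_1Q_2\tau$ is algebraic for every integral Hodge class $\tau$ of degree four. Theorem \ref{main} shows that this prediction uses the Hodge type of $\tau$ in an essential way, although $Q_1Q_2\tau$ is the reduction of a torsion class for every $\tau\in H^4(X;\Z)$.
\end{remark}

\begin{remark}
Our argument has two limitations. First, it concerns values in mod $p$ cohomology. It applies to an operation with integral values through its reductions, and it does not decide the question when all these reductions are algebraic. Second, the varieties of Proposition \ref{degen} have large dimension, and we do not know the least dimension in which the square of a class in $H^3(X;\Z)$ can be non-algebraic. It is at least four, since the square vanishes in dimensions up to three.
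\end{remark}

\end{document}
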